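\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{frontmatter}

\title{Bifurcation of ten small-amplitude limit cycles\\
from a quadratic Hamiltonian center\\
without computing focus values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian and Yu showed by computer algebra that cubic perturbations of a quadratic
Hamiltonian system can produce $5$, $6$, $8$, $9$ and $10$ small-amplitude
limit cycles when the first non-vanishing Melnikov function has order $1$, $2$,
$3$, $4$ and $5$, respectively. We prove this theorem by hand, in two steps
which treat the five orders together. In the first step, a conformal map onto
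an explicit circular pentagon gives a Hamiltonian and an Abelian integral with
a zero of the required multiplicity at the center. In the second step, the
implicit function theorem turns this integral into a Melnikov function of the
prescribed order. No focus value is computed and no system of polynomial
equations is solved.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The second part of Hilbert's 16th problem asks how many limit cycles a planar
polynomial system of a given degree can have. Its local version concerns the
small-amplitude limit cycles which bifurcate from one elementary center or
focus. For quadratic systems their maximal number is three, by a theorem of
Bautin~\cite{Bautin}. For cubic systems the maximum is unknown. Examples with
$11$ cycles go back to \.Zo{\l}\k{a}dek~\cite{Zoladek} (see
also~\cite{Christopher,TY2018}), and examples with $12$ are given
in~\cite{YT2014,GGT}. These examples start from cubic centers, and the proofs
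in~\cite{Christopher,TY2018,YT2014,GGT} rely on symbolic computation.

Here the unperturbed system is quadratic and Hamiltonian. We consider
\begin{equation}\label{sys}
\begin{split}
\dot x&=y+a_1xy+a_2y^2+\varepsilon P(x,y,\varepsilon),\\
\dot y&=-x+x^2-\tfrac12a_1y^2+\varepsilon Q(x,y,\varepsilon),
\end{split}
\end{equation}
where
\begin{equation}\label{PQ}
P=\sum_{i+j=1}^3a_{ij}(\varepsilon)x^iy^j,\qquad
Q=\sum_{i+j=1}^3b_{ij}(\varepsilon)x^iy^j
\end{equation}
have coefficients analytic in $\varepsilon$. For $\varepsilon=0$ the
Hamiltonian is in the normal form of Horozov \& Iliev~\cite{HI},
\begin{equation}\label{nf}
H=\tfrac12(x^2+y^2)-\tfrac13x^3+\tfrac12a_1xy^2+\tfrac13a_2y^3,
\end{equation}
with $(a_1,a_2)$ in
\[
\Omega=\big\{-1\le a_1\le2,\ \ 0\le a_2\le(1-\tfrac12a_1)\sqrt{1+a_1}\,\big\}.
\]
On a transversal parametrized by $h=H$, the displacement function expands as
\begin{equation}\label{disp}
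d(h,\varepsilon)=\varepsilon M_1(h)+\varepsilon^2M_2(h)+\cdots,
\end{equation}
and $M_k$ is the Melnikov function of order $k$.

The following theorem is due to Tian \& Yu~\cite{TY}. Their proof computes
focus values up to the tenth one and up to order $\varepsilon^5$ with Maple.
For each $k$ it then solves two polynomial equations in $(a_1,a_2)$, of degrees
$12$ and $14$ when $k=5$, and checks a Jacobian. We know of no other proof. Our
purpose is to give one which can be verified by hand.

\begin{theorem}\label{main}
Let $1\le k\le5$.
\begin{enumerate}
\item[{\rm(i)}] There exist $(a_1,a_2)\in\Omega$ and $P,Q$ of the form
\eqref{PQ} such that $M_k$ is the first non-vanishing Melnikov function in
\eqref{disp} and, for all small $\varepsilon>0$, system \eqref{sys} has
$\lfloor\frac{4k}3\rfloor+4$ hyperbolic limit cycles which surround the origin
and shrink to it as $\varepsilon\to0$.
\item[{\rm(ii)}] For every $h_*>0$, one can also choose $(a_1,a_2)\in\Omega$
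and $P,Q$ so that the first non-vanishing Melnikov function is $M_k$ and has
$\lfloor\frac{4k}3\rfloor+4$ simple zeros in $(0,h_*)$.
\end{enumerate}
\end{theorem}

\begin{rmk}
The two parts are the two usual meanings of ``small-amplitude''. In~(i) the
Hamiltonian is fixed, while in~(ii) it is adjusted to $h_*$, as in~\cite{TY}.
The case $k=5$ gives $10$ limit cycles.
\end{rmk}

We shall work in a space of Abelian integrals of dimension
$n=\lfloor\frac{4k}3\rfloor+3$. Linear algebra gives only $n-1$ small zeros in
this space, and the other two require a special Hamiltonian. Instead of solving
equations for that Hamiltonian, we prescribe the ratio of two periods as a
conformal map. The preimages of the vertices are then the critical values of
the Hamiltonian.

The tools are classical. The link between circular polygons and Fuchsian
equations, and the enlargement of polygons by attaching discs, are due to
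Schwarz and Klein~\cite{Klein,Nehari}; see~\cite{EG} for pentagons. Counting
zeros and poles of a Wronskian to control the multiplicity of an Abelian
integral is an idea of Marde\v{s}i\'c~\cite{Mardesic}, and two-dimensional
Fuchsian systems were applied to zeros of such integrals by
Petrov~\cite{Petrov} and Gavrilov \& Iliev~\cite{GI}. In
Section~\ref{pert} we use Fran\c{c}oise's recursion~\cite{Francoise} and a
reduction of polynomials of the kind found in~\cite{Gavrilov,Iliev,TY}. What we
need of these two is proved below.

The paper has the following plan. Section~\ref{abel} constructs the Hamiltonian
and the Abelian integral. Section~\ref{pert} realizes Abelian integrals as
Melnikov functions. Theorem~\ref{main} is deduced in Section~\ref{proof}, and
Section~\ref{concl} concludes.

\section{Abelian integrals with a multiple zero at the center}\label{abel}

We fix $k$ and use the following constants:
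\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
m=k+3&4&5&6&7&8\\
r&2&2&3&3&3\\
n=m+r-2&4&5&7&8&9\\
l=m-r-1&1&2&2&3&4\\
\sigma&-\frac23&-\frac13&-\frac43&-\frac23&-\frac13
\end{array}
\]
Note that $r>m/3$, and that $2\sigma=m-3r+\theta$, where $\theta=\frac23$ for
odd $l$ and $\theta=\frac13$ for even $l$. We write $f\asymp g$ when $|f/g|$ is
bounded above and away from zero.

Consider the cubic Hamiltonians
\begin{equation}\label{ham}
H=uy^2+2by+\tfrac13u^3+p_1u^2+p_2u+p_3=u\big(y+b/u\big)^2+U(u),
\end{equation}
where $U=\frac13u^3+p_1u^2+p_2u+p_3-b^2/u$. For $p_1=p_3=0$, $p_2=-1$ and small
$b\ne0$, the function $U$ has critical points $u_3<u_2<0<u_1<u_0$, whose values
satisfy
\begin{equation}\label{order}
c_0<c_1<c_2<c_3 .
\end{equation}
They correspond to a minimum, two saddles and a maximum of $H$, in this order.

Every quadruple \eqref{order} occurs for a real $H$ with this configuration.
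Indeed, \eqref{ham} is a miniversal deformation of the singularity $D_4$. By
the Lyashko--Looijenga theorem~\cite{Looijenga}, the map
$(b,p_1,p_2,p_3)\mapsto\prod_j(h-c_j)$ on $\mathbb C^4$ is a finite covering
over the monic quartics without multiple roots. Lift a segment in the cone
\eqref{order}, starting from the example above. The lift is real, by its
uniqueness. Along it the critical points remain real and distinct, since their
values do. Also $b\neq0$, since for $b=0$ the critical points
$(0,\pm\sqrt{-p_2})$ have the same value. So the configuration persists.
Moreover, the $c_j$ are local analytic coordinates on the family. We always
take $c_0=0$.

With $w=uy+b$, the curve $H=h$ becomes $w^2=u(h-U(u))$. For regular $h$ it is a
torus with three punctures, on which $du/w$ is holomorphic. For $0<h<c_1$ the
roots of $U=h$ are $v_1<0<v_2<v_3<v_4$. Let $\delta_0$ and $\delta_1$ be the
cycles over $[v_3,v_4]$ and $[v_2,v_3]$. They meet once, and vanish at $0$ and
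$c_1$, respectively. Orient them so that $\oint_{\delta_0}du/w$ and
$-i\oint_{\delta_1}du/w$ are positive.

Let $f$ be a real polynomial of degree at most $k+1$, and let $\beta$ be a real
one-form of degree at most $k+2$ with $d\beta=\pm f\,du\wedge dy$. For the
appropriate sign we put
\[
I_0(h)=\oint_{\delta_0}\beta=\iint_{H<h}f\,du\,dy,\qquad
I_1(h)=-i\oint_{\delta_1}\beta,\qquad J=\big(I_0^{(r)},I_1^{(r)}\big).
\]
Here and below, $\iint_{H<h}$ is taken over the interior of the oval around the
minimum. We continue these functions to the upper half-plane, and use their
boundary values on the real axis.

For any pair $F=(F_0,F_1)$, define $A_j(F)$ and $B_j(F)$ by
\[
(A_0,B_0)=(F_0,F_1),\quad (A_1,B_1)=(A_2,B_2)=(F_1,F_0),\quad
(A_3,B_3)=(F_0-iF_1,F_1).
\]
Call $F$ \emph{admissible} if it is holomorphic for $\im h>0$, is continuous up
to $\R\setminus\{c_0,\dots,c_3\}$, grows at most like a power at each $c_j$, is
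$O(|h|^\sigma)$ at infinity, and makes the following functions real:
\begin{equation}\label{real}
\begin{array}{ll}
F_0,\ \ F_1+\frac i2F_0&\text{on }(-\infty,0),\\[0.3ex]
F_0,\ \ F_1&\text{on }(0,c_1),\\[0.3ex]
F_1,\ \ F_0-\frac i2F_1&\text{on }(c_1,c_2),\\[0.3ex]
F_1,\ \ A_3&\text{on }(c_2,c_3),\\[0.3ex]
A_3,\ \ F_1-\frac i2A_3\qquad&\text{on }(c_3,\infty).
\end{array}
\end{equation}

\begin{lemma}\label{LemJ}
The pair $J$ is admissible. At each $c_j$, the function $A_j(J)$ is
holomorphic, and $B_j(J)+\frac1{2\pi}A_j(J)\log(h-c_j)$ is meromorphic with a
pole of order at most $r-1$. These local expansions, and the expansion at
infinity, depend analytically on $f$ and $H$.
\end{lemma}

\begin{proof}
Rescale $(u,y)$ by $h^{1/3}$. The level curve tends to the smooth cubic
$uy^2+\frac13u^3=1$, which has three distinct points at infinity. So for large
$h$ every period of $\beta$ is $h^{m/3}$ times a convergent series in
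$h^{-1/3}$. This gives $J=O(|h|^\sigma)$; for $k=3$, note that the third
derivative kills the term $h^2$. The period around a puncture is entire in $h$,
hence a polynomial of degree less than $r$. Thus the $r$th derivative of a
period depends only on the class of the cycle in the compact torus.

We use the Picard--Lefschetz formula~\cite{AGV}. If $\delta$ vanishes at a
Morse critical value $c$, then $\oint_\delta\beta$ is holomorphic and zero at
$c$, and
\[
\oint_\gamma\beta=\pm\frac{\gamma\cdot\delta}{2\pi i}\,\log(h-c)
\oint_\delta\beta+\text{a holomorphic function},
\]
with a universal sign and with analytic dependence on parameters. The same
formula holds for $du/w$, whose period over $\delta$ is nonzero at $c$. At $0$
and $c_1$ it gives, for $I=(I_0,I_1)$,
\begin{equation}\label{PL}
B_j(I)=-\tfrac1{2\pi}A_j(I)\log(h-c_j)+\text{a holomorphic function}.
\end{equation}
The sign is fixed by $\oint_{\delta_0}du/w\to+\infty$ as $h\to c_1^-$. By
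\eqref{PL}, $\im B_j$ increases by $\frac12A_j$ when $h$ passes above $c_j$
from left to right. As $I$ is real on $(0,c_1)$, we obtain the first three
lines of \eqref{real}.

The period of $du/w$ over a vanishing cycle is imaginary for a saddle and real
for an extremum, on both sides of the critical value. It is a primitive element
of the period lattice, and a line through zero contains at most one primitive
element up to sign. Hence, in the compact torus, the cycle vanishing at $c_2$
is $\pm\delta_1$. So \eqref{PL} holds at $c_2$ for $du/w$, and gives the fourth
line of \eqref{real} for this form. In particular $\delta_0-\delta_1$ has a
real period on $(c_2,c_3)$, so it is, up to sign, the cycle vanishing at $c_3$.
It meets $\delta_1$ as $\delta_0$ does, and \eqref{PL} follows at $c_3$.

For $\beta$, therefore, \eqref{PL} holds at $c_2$ and $c_3$ after $A_j(I)$ is
changed by a polynomial of degree less than $r$, which makes it vanish at
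$c_j$. Differentiating $r$ times gives the local expansions of $J$ and all of
\eqref{real}.
\end{proof}

The next lemma produces the critical values of our Hamiltonian.

\begin{lemma}\label{LemY}
There exist $0<c_1<c_2<c_3$ and an admissible pair $Y$ such that:
\begin{enumerate}
\item[{\rm(a)}] $Y_1\neq0$ away from the $c_j$, and
$Y_0\asymp Y_1\asymp|h|^\sigma$ at infinity;
\item[{\rm(b)}] $Y_0\asymp h^m$ and $Y_1\asymp1$ at $0$;
\item[{\rm(c)}] $A_j(Y)\asymp1$ and $B_j(Y)\asymp(h-c_j)^{1-r}$ at $c_j$,
for $j=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\vartheta_*=l\pi+(-1)^l\pi/6$. In the plane of $z=\log t+i\vartheta$,
consider the five arcs below. The last column describes their images under
$\zeta=e^z$.
\[
\begin{array}{llll}
\gamma_1:&\vartheta=-(r+1)\pi,&t\text{ from }0\text{ to }\infty,&\im\zeta=0;\\[0.3ex]
\gamma_2:&t\sin\vartheta=\frac12,&\vartheta\text{ from }-2\pi\text{ to }-\pi,&
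\im\zeta=\frac12;\\[0.3ex]
\gamma_3:&t\sin\vartheta=1,&\vartheta\text{ from }(r-2)\pi\text{ to }\frac\pi2,&
\im\zeta=1;\\[0.3ex]
\gamma_4:&t=1,&\vartheta\text{ from }\frac\pi2\text{ to }\vartheta_*,&
\im(\zeta-i)^{-1}=\frac12;\\[0.3ex]
\gamma_5:&t=2\sin\vartheta,&\vartheta\text{ from }\vartheta_*\text{ to }l\pi,&
\im\zeta^{-1}=-\frac12.
\end{array}
\]
The arcs are disjoint, except that $\gamma_4$ shares one endpoint with each of
$\gamma_3$ and $\gamma_5$. They bound a simply connected domain $\Pi$, lying on
their left. It has one end at $t=0$, of width $m\pi$, and two ends at
$t=\infty$, each of width $(r-1)\pi$. The corner $\gamma_3\cap\gamma_4$ has
angle $(r-1)\pi$. The corner $\gamma_4\cap\gamma_5$ has angle $\theta\pi$: near
it, $\zeta$ lies in the disc $|\zeta|<1$, and lies inside or outside the disc
$|\zeta-i|<1$ according as $l$ is odd or even.

Let $z(h)$ map the upper half-plane conformally onto $\Pi$, taking $0$ to the
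end $t=0$ and $\infty$ to the last corner. Let $c_1<c_2<c_3$ be the preimages
of the other three vertices. Then $(0,c_1)$, $(c_1,c_2)$, $(c_2,c_3)$,
$(c_3,\infty)$, $(-\infty,0)$ are mapped to $\gamma_1,\dots,\gamma_5$. The
function $\zeta(h)=e^{z(h)}$ is holomorphic with $\zeta'\ne0$ in the half-plane
and, by reflection, on these five intervals. Put
\[
\chi_0=1/\zeta,\qquad\chi_1=\chi_2=\zeta,\qquad\chi_3=1/(\zeta-i).
\]
Near $c_j$, the function $\chi_j$ takes the two adjacent intervals into
horizontal lines, which meet at infinity with angle $p\pi$. Here $p=m$ for
$j=0$, and $p=r-1$ otherwise. It follows that
\begin{equation}\label{chi}
\chi_j\asymp(h-c_j)^{-p},\quad\text{and $\chi_j'$ is meromorphic at $c_j$ with
a pole of order $p+1$.}
\end{equation}
To see this, choose the sign and real constants $\kappa,\kappa'$ so that
$\pm\xi^{-p}+\kappa\log\xi+i\kappa'$ takes the two real radii of a small upper
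half-disc along the same two sides. Its logarithm is univalent there, since its
derivative with respect to $\log\xi$ is $-p+o(1)$. So $\xi$ is a conformal
coordinate at the vertex which is real on the boundary. By reflection, $\xi(h)$
is analytic at $c_j$ with $\xi'(c_j)\ne0$, and \eqref{chi} follows. At the last
corner, a M\"obius map followed by the power $1/\theta$ straightens the
boundary, and reflection gives $\zeta'\asymp|h|^{-1-\theta}$ at infinity.

Now define
\[
R=\pm h^{m-1}\prod_{j=1}^3(h-c_j)^{-r},\qquad Y_1=(R/\zeta')^{1/2},\qquad
Y_0=\zeta Y_1,
\]
with the sign which makes $Y$ real on $(0,c_1)$. Since $2\sigma=m-3r+\theta$
and $|\zeta(\infty)|=1$, we have~(a). Also
\[
A_j(Y)^2=\pm R/\chi_j',\qquad B_j(Y)=\chi_jA_j(Y).
\]
By \eqref{chi}, $A_j(Y)$ is holomorphic at $c_j$, with a zero of order $m$ if
$j=0$ and with no zero otherwise. This gives (b) and~(c). It also shows that
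$A_j(Y)$, being real on one side of $c_j$, is real on the other. Starting from
$(0,c_1)$ and using the last column of the list of arcs, we obtain
\eqref{real} one interval at a time.
\end{proof}

Fix a Hamiltonian \eqref{ham} with the critical values given by
Lemma~\ref{LemY}. Let $W$ be spanned by $1,u,\dots,u^{k+1},y$ and, if $k\ge3$,
by $uy^3+3by^2$. This is a space of dimension $n$ of polynomials of degree at
most $k+1$. We keep $W$, $c_0$ and $c_1$ fixed, let $(c_2,c_3)$ vary near the
chosen values, and regard $I_0$ as a function $I_0(h,\lambda)$ of
$\lambda=(f,c_2,c_3)\in W\times\R^2$.

\begin{lemma}\label{LemI}
There is $\lambda_*$ such that $I_0(h,\lambda_*)\asymp h^{n+2}$ at $0$, and the
coefficients of $h,\dots,h^{n+1}$ in $I_0(h,\lambda)$ have independent
differentials at $\lambda_*$. Moreover, $J=Y$ at $\lambda_*$.
\end{lemma}

\begin{proof}
We first show that $f\mapsto I_0$ is injective on $W$ for the chosen
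Hamiltonian. Integration in $y$ gives
\[
I_0=2\int_{v_3}^{v_4}\hat f(u)\,u^{-1/2}(h-U)^{1/2}\,du,
\]
where $\hat f$ is obtained by replacing $y$ with $-b/u$ and $uy^3+3by^2$ with
$2b^3/u^2$. If $f\ne0$, then $\hat fu^{-1/2}$ has a primitive $\Phi$ which is
$u^{1/2}$ times a nonzero real Laurent polynomial. We have
\[
I_0=2\int_0^h(h-s)^{1/2}\,d\big[\Phi(v_4(s))-\Phi(v_3(s))\big].
\]
If $I_0\equiv0$, expansion in powers of $\sqrt s$ gives
$\Phi(v_4)\equiv\Phi(v_3)$. Continue this identity to $s<0$. There $v_3$ and
$v_4$ are non-real conjugates, so $\Phi(v_4)$ is real. As $s\to-\infty$ they
tend to infinity with arguments tending to $\pm\pi/3$. This is impossible,
because the leading exponent $j+\frac12$ of $\Phi$ satisfies
$\sin((j+\frac12)\pi/3)\ne0$.

Next let $F$ be admissible, and put $[Y,F]=Y_0F_1-Y_1F_0$. Each pair in
\eqref{real}, and each pair $(A_j,B_j)$, comes from $(F_0,F_1)$ by a
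substitution of determinant $\pm1$. So $[Y,F]$ is real on the five intervals,
and by reflection it is a real rational function with poles only at the $c_j$.
It is $O(|h|^{2\sigma})$ at infinity, and hence
\begin{equation}\label{inf}
[Y,F]=O(|h|^{m-3r}).
\end{equation}
We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $[Y,F]\equiv0$, the $A_j(F)$ are bounded at $c_j$ for
$j=1,2,3$, and $F_1=O(|\log h|)$ at $0$, then $F$ is a real constant multiple
of $Y$.
\end{itemize}
Indeed, $F=\varrho Y$ with $\varrho$ real on the five intervals. So $\varrho$
extends by reflection, and by Lemma~\ref{LemY} its singularities at the $c_j$
and at infinity are removable.

\emph{Existence.} Lemmas~\ref{LemJ} and~\ref{LemY} and \eqref{inf} give
\[
[Y,J]=q(h)\prod_{j=1}^3(h-c_j)^{1-r},\qquad\deg q\le m-3,
\]
where the real polynomial $q$ depends linearly on $f$. The requirements $q=0$
and $I_0=O(h^r)$ are $(m-2)+(r-1)=n-1$ linear conditions, since $I_0(0)=0$. So
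they hold for some nonzero $f\in W$. Then $J_1=O(|\log h|)$ at $0$ by
\eqref{PL}, and $(*)$ gives $J=\varrho Y$. Here $\varrho\ne0$, for otherwise
$I_0\equiv0$. We rescale $f$ so that $J=Y$, and this defines $\lambda_*$. From
$I_0=O(h^r)$ and $I_0^{(r)}\asymp h^m$ we get $I_0\asymp h^{m+r}=h^{n+2}$.

\emph{Independence.} Let a dot denote the derivative at $\lambda_*$ in a
direction $(\dot f,\dot c_2,\dot c_3)$, and suppose that $\dot I_0=O(h^{n+2})$.
The pair $\dot J$ is admissible. By \eqref{PL}, $\dot J_0=O(h^m)$ and
$\dot J_1=O(1)$ at $0$. For $j=1,2,3$, the function $A_j(\dot J)$ is
holomorphic at $c_j$. By Lemma~\ref{LemJ} and Lemma~\ref{LemY}(c),
\begin{equation}\label{move}
B_j(\dot J)=\kappa_j\dot c_j(h-c_j)^{-r}+O(|h-c_j|^{1-r}),\qquad\kappa_j\ne0,
\end{equation}
where $\dot c_1=0$. Hence $[Y,\dot J]$ has a zero of order at least $m$ at $0$,
and at most $3r-1$ finite poles, counted with multiplicity. By \eqref{inf} it
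vanishes identically, and $(*)$ gives $\dot J=\varrho Y$ with $\varrho$
constant. Now \eqref{move} forces $\dot c_2=\dot c_3=0$. Then
$\dot I_0-\varrho I_0$ is the integral of $\dot f-\varrho f$. It is
$O(h^{n+2})$ and its $r$th derivative is zero, so it vanishes, and
$\dot f=\varrho f$. Thus the differential of the $n+1$ coefficients has a
kernel of dimension at most one in a space of dimension $n+2$. It is therefore
onto.
\end{proof}

\section{Realization by cubic perturbations}\label{pert}

In this section $C=\frac13(x^3+y^3)$. We write $X_G=(G_y,-G_x)$ and
$\{g,G\}=g_xG_y-g_yG_x$. Define numbers $e_i$ by $e_0=e_1=1$, $e_2=0$ and
$e_{i+3}=(i+1)e_i$. Thus
\[
e_3,\,e_6,\,e_9,\,e_{12}=1,\,4,\,28,\,280,\qquad
e_4,\,e_7,\,e_{10},\,e_{13}=2,\,10,\,80,\,880.
\]
Let $E$ be the linear map on polynomials given by
\[
E(x^iy^j)=e_ie_j\,x^{\,i\bmod3}\,y^{\,j\bmod3}.
\]
It annihilates the images of $\partial_x-x^2$ and $\partial_y-y^2$. For a
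polynomial $K$, and a power series $\gamma$ in $t$ with polynomial
coefficients, we have
\[
\{\gamma,C+tK\}e^{-tK}=(\partial_x-x^2)(\gamma_ye^{-tK})
-(\partial_y-y^2)(\gamma_xe^{-tK}),
\]
and therefore
\begin{equation}\label{kill}
E\big(\{\gamma,C+tK\}e^{-tK}\big)=0.
\end{equation}

Let $\N_p$ be spanned by the monomials $x^iy^j$ of degree $p$ with $j\le1$ and
$i\not\equiv2\pmod3$, and let $\N=\bigoplus_p\N_p$. For example,
$\N_6=\R x^6$. The map $E$ takes $\N_p$ isomorphically onto the image of all
forms of degree $p$. This image is $\R$, $\R x+\R y$ or $\R xy$ according as
$p\equiv0,1,2\pmod3$. The identity
\[
\{x^iy^j,C\}=ix^{i-1}y^{j+2}-jx^{i+2}y^{j-1}
\]
lets us trade $y^3$ for a multiple of $x^3$, and discard the monomials $x^iy^2$
and $x^2y^j$. So every form of degree $p$ lies in $\N_p$ modulo brackets
$\{g,C\}$, where $g$ is a form of degree $p-1$. We fix such a decomposition
linearly in each degree. If $H-C$ is a quadratic form, descending induction on
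the degree then gives, for every polynomial $f$,
\begin{equation}\label{red}
f=\{g,H\}+\phi,\qquad\phi\in\N,\quad\deg\phi\le\deg f,\quad\deg g<\deg f.
\end{equation}
Here $g$ and $\phi$ are linear in $f$ and polynomial in the coefficients of
$H$. Since $\{g,H\}=\dv(gX_H)$, we have $\iint_{H<h}f=\iint_{H<h}\phi$.

The following lemma contains all the arithmetic that we need.

\begin{lemma}\label{LemE}
For a quadratic form $D$ and a quartic form $K$, consider the map
\[
(D,K)\longmapsto\big(E(D),E(DK),E(DK^2),E(DK^3)\big)\in\R^5 .
\]
At the point
\[
D=x^2+y^2,\qquad K=x^4+8x^3y-8xy^3-y^4,
\]
this map vanishes and is a submersion, and $E(DK^4)\ne0$.
\end{lemma}

\begin{proof}
The coefficients of the relevant forms, in decreasing powers of $x$, are
\[
\begin{array}{rl}
DK:&1,\,8,\,1,\,0,\,-1,\,-8,\,-1;\\
K^2:&1,\,16,\,64,\,-16,\,-130,\,-16,\,64,\,16,\,1;\\
DK^2:&1,\,16,\,65,\,0,\,-66,\,-32,\,-66,\,0,\,65,\,16,\,1.
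\end{array}
\]
Clearly $E(D)=0$. The forms $DK$ and $DK^3$ are antisymmetric in $(x,y)$, while
their images lie in $\R$ and $\R xy$. So these images are zero. Also
\[
E(DK^2)=(80-8\cdot66+28\cdot16)(x+y)=0.
\]
The coefficient of $x^9y^9$ in $DK^2\cdot K^2$ is $8384$, and
$e_{12},e_{15},e_{18}$ are divisible by $5$. Hence
$E(DK^4)\equiv28^2\cdot8384\not\equiv0\pmod5$.

Varying $D$ by $xy$ changes $E(D)$. Varying $K$ by $L$ leaves $E(D)$ fixed, and
changes the other components, up to the factors $1,2,3$, as follows:
\[
\begin{array}{c|ccc}
L&E(DL)&E(DKL)&E(DK^2L)\\ \hline
x^4&4&72x+216y&3680\,xy\\
y^4&4&-216x-72y&3680\,xy\\
x^3y&1&-54x+18y&-3160\,xy\\
x^2y^2&0&72x-72y&17600\,xy
\end{array}
\]
The first two rows differ by $288(x+y)$. Reduce the middle column modulo $x+y$,
omit the second row, and divide the last two columns by $72x$ and $40xy$. What
remains is
\[
\det\begin{pmatrix}4&-2&92\\1&-1&-79\\0&2&440\end{pmatrix}=-64\ne0 .\qedhere
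\]
\end{proof}

\begin{lemma}\label{LemM}
Let $H_\lambda-C$ be a positive definite quadratic form and $f_\lambda$ a
polynomial of degree at most $k+1$, both analytic in $\lambda$ near
$\lambda_*$. Put $I(h,\lambda)=\iint_{H_\lambda<h}f_\lambda$. If $k=5$, assume
that $I(\cdot,\lambda_*)$ is not the integral of a polynomial of degree at most
$5$. Then there is a cubic vector field $Z$, vanishing at the origin and
analytic in $(\varepsilon,\lambda)$, such that
$X=X_{H_\lambda}+\varepsilon Z$ has the displacement function
\begin{equation}\label{target}
d=\varepsilon^ks(\lambda)I(h,\lambda)+O(\varepsilon^{k+1}),
\end{equation}
where $s$ is analytic and nonzero.
\end{lemma}

\begin{proof}
Take
\[
Z=X_K+\delta\Big(\int_0^xD\,dx,\ 0\Big),
\]
where $K$ is a quartic form and $D=D_0+D_1+D_2$, with $D_p$ homogeneous of
degree $p$. Then $\dv Z=\delta D$. Put $g_0=1$, and use \eqref{red} to define
$g_j$ and $N_j\in\N$ successively by
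\begin{equation}\label{rec}
\dv(g_{j-1}Z)+\{g_j,H_\lambda\}=N_j,\qquad j=1,\dots,5 .
\end{equation}
We have $\deg g_j\le j$ and $\deg N_j\le j+1$, and all these polynomials vanish
for $\delta=0$. With $\mu=\sum_{j=0}^5\varepsilon^jg_j$ and
$\nu_p=\max(1,p-1)$, it follows that
\begin{equation}\label{div}
\dv(\mu X)=\sum_{j=1}^5\varepsilon^jN_j+O(\varepsilon^6)
=\delta\sum_{p=0}^6\varepsilon^{\nu_p}G_p+O(\varepsilon^6).
\end{equation}
Here $\delta\varepsilon^{\nu_p}G_p$ is the part of degree $p$ of
$\sum_j\varepsilon^jN_j$. Thus $G_p\in\N_p$ is analytic in
$(D,K,\delta,\varepsilon,\lambda)$.

We evaluate the $G_p$ at $\delta=\varepsilon=0$. By \eqref{rec} with $j=1$, the
differences $G_0-D_0$ and $G_1-D_1$ depend only on $D_2$ and $\lambda$. Let
$\gamma_j$ be the part of degree $j$ of $g_j/\delta$ at $\delta=0$, and put
$\gamma=\sum_{j=1}^5t^{j-1}\gamma_j$. The terms of highest degree in
\eqref{rec} give
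\[
D_2+\{\gamma,C+tK\}\equiv\sum_{p=2}^6t^{p-2}G_p\pmod{t^5}.
\]
Multiplying by $e^{-tK}$ and using \eqref{kill}, we obtain
\[
E(D_2e^{-tK})\equiv\sum_{p=2}^6t^{p-2}E(G_pe^{-tK})\pmod{t^5}.
\]
Since $E$ is injective on each $\N_p$, this is an invertible triangular linear
relation between $(G_2,\dots,G_6)$ and $(E(D_2K^j))_{0\le j\le4}$. Take
$(D_2,K)$ from Lemma~\ref{LemE}, and choose $D_0,D_1$ so that $G_0=G_1=0$ at
$\lambda_*$. At this point $(G_0,\dots,G_5)$ vanishes and is a submersion with
respect to $(D,K)$, while $G_6\ne0$.

By the implicit function theorem, the equations
\[
G_p=T_p,\qquad0\le p\le5,
\]
have a solution $(D,K)$ which is analytic in the small variables $T_p\in\N_p$,
$\delta$, $\varepsilon$, $\lambda-\lambda_*$, and on which $G_6\ne0$. Fix a
small $\delta\ne0$. Let $\phi=\sum_p\phi_p$, with $\phi_p\in\N_p$, be the
remainder of $f_\lambda$ in \eqref{red}. Set
\[
T_p=s_0\,\varepsilon^{k-\nu_p}\phi_p\quad\text{for }p\le\min(k+1,5),\qquad
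T_p=0\quad\text{for }k+1<p\le5.
\]
If $k\le4$, we let $s_0$ be a small nonzero constant. If $k=5$, then all $T_p$
are $O(\varepsilon)$, and $\phi_6\ne0$ by assumption. As $\dim\N_6=1$, we can
define $s_0(\lambda)\ne0$ by $s_0\phi_6=G_6|_{T=0,\,\varepsilon=0}$. In both
cases \eqref{div} becomes
\[
\dv(\mu X)=\varepsilon^k\delta s_0\phi+O(\varepsilon^{k+1}).
\]
Apply the divergence theorem to the region bounded by one turn of an orbit and
the piece of the transversal joining its ends. The flux of $\mu X$ through that
piece is $d\,(1+O(\varepsilon))$, and the flux through the orbit is zero. This
gives \eqref{target} with $s=\delta s_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}
Take the family of Lemma~\ref{LemI}. Move the minimum of the Hamiltonian to the
origin, and use $2^{-1/3}(u+y)$ and $2^{-1/3}(u-y)$ as coordinates, so that its
cubic part becomes $C$. For $k=5$ the extra assumption of Lemma~\ref{LemM}
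holds. Indeed, the integral of a polynomial of degree at most $5$ has third
derivative $O(|h|^{-2/3})$ at infinity, as in Lemma~\ref{LemJ}, whereas
$J_0=Y_0\asymp|h|^{-1/3}$. So we obtain cubic systems
$X_{H_\lambda}+\varepsilon Z$ satisfying \eqref{target} with $I=I_0$, up to a
constant factor which we absorb in $s$.

On a ray from the origin, with the coordinate $\rho=\sqrt h$, we have a
convergent expansion
\[
d=\varepsilon^k\sum_{i\ge2}d_i(\varepsilon,\lambda)\rho^i .
\]
Each $d_{2j+1}$ is a combination of $d_2,d_4,\dots,d_{2j}$ with analytic
coefficients. This classical property (see~\cite{Bautin,Roussarie}) follows by
comparing coefficients in the identity which says that the return map commutes
with the half-turn map, whose derivative at $0$ is close to $-1$.

Put $\Psi_\eta(h)=h\prod_{j=1}^{n+1}(h-j\eta)$. By Lemma~\ref{LemI} we have
$d_{2n+4}(0,\lambda_*)\ne0$, and the implicit function theorem gives an
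analytic function $\lambda(\varepsilon,\eta)$ with $\lambda(0,0)=\lambda_*$ and
\[
\sum_{j=1}^{n+2}d_{2j}h^j=d_{2n+4}\Psi_\eta(h).
\]
For this $\lambda$, both $d_{2j}$ and $d_{2j+1}$ are $O(\eta^{n+2-j})$ when
$j\le n+1$. Hence, as $\eta\to0^+$,
\begin{equation}\label{limit}
\frac{\varepsilon^{-k}d\,|_{h=\eta t}}{d_{2n+4}\,\eta^{n+2}}
\longrightarrow\Psi_1(t)
\end{equation}
in $C^1$ on $\frac12\le t\le n+2$, uniformly for small $\varepsilon$. So
$\varepsilon^{-k}d$ has $n+1=\lfloor\frac{4k}3\rfloor+4$ simple zeros, close to
$\eta,2\eta,\dots,(n+1)\eta$.

For (i), take $\lambda=\lambda(\varepsilon,\varepsilon)$. The system is then a
cubic perturbation of $X_{H_{\lambda_*}}$ which is analytic in $\varepsilon$
and vanishes at the origin. By \eqref{limit} it has $n+1$ hyperbolic limit
cycles shrinking to the origin. Replacing $H_\lambda$ by $H_{\lambda_*}$ as the
coordinate on the transversal does not affect the leading term of $d$. Thus
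$M_1\equiv\dots\equiv M_{k-1}\equiv0$ and
$M_k=s(\lambda_*)I_0(\cdot,\lambda_*)\not\equiv0$.

For (ii), fix a small $\eta>0$ and take $\lambda=\lambda(0,\eta)$. Then
$M_k=s(\lambda)I_0(\cdot,\lambda)$ is the first non-vanishing Melnikov
function, and \eqref{limit} at $\varepsilon=0$ gives it $n+1$ simple zeros in
$(0,(n+2)\eta)$.

It remains to bring the unperturbed Hamiltonian to the form \eqref{nf}. Make
its quadratic part $\frac12(x^2+y^2)$. Rotate and rescale so that the minimum
of its cubic part on the unit circle is $-\frac13$ and is attained at $(1,0)$,
and reflect so that $a_2\ge0$. This gives \eqref{nf}. Minimality at $(1,0)$
implies $a_1\ge-1$, with $a_2=0$ if $a_1=-1$. For $a_1>-1$, comparison with the
value at the unit vector $-(a_1,2\sqrt{1+a_1})/(2+a_1)$ yields
$a_2\le(1-\frac12a_1)\sqrt{1+a_1}$. Therefore $(a_1,a_2)\in\Omega$. These
linear changes, with a constant rescaling of time, preserve the form \eqref{PQ}
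and the order $k$. They multiply $h$ by a factor which stays bounded for
$\lambda$ near $\lambda_*$. This proves both parts.
\end{proof}

\section{Conclusion}\label{concl}

We have reproved the theorem of Tian and Yu for all five orders by one
argument. The pentagon of Lemma~\ref{LemY} replaces the polynomial equations
for $(a_1,a_2)$, and the count of zeros and poles in Lemma~\ref{LemI} replaces
their Jacobians. The perturbation is obtained from the single pair of forms in
Lemma~\ref{LemE}. The argument establishes the existence of the parameters but
does not give their numerical values; such values can be found in~\cite{TY}.

\begin{thebibliography}{99}

\bibitem{AGV} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko, Singularities of
Differentiable Maps, Vol.~II, Birkh\"auser, Boston, 1988.

\bibitem{Bautin} N.N. Bautin, On the number of limit cycles which appear with
the variation of coefficients from an equilibrium position of focus or center
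type, Mat. Sbornik 30 (1952) 181--196.

\bibitem{Christopher} C. Christopher, Estimating limit cycle bifurcations from
centers, in: Differential Equations with Symbolic Computation, Birkh\"auser,
Basel, 2005, pp.~23--35.

\bibitem{EG} A. Eremenko, A. Gabrielov, Circular pentagons and real solutions
of Painlev\'e VI equations, Comm. Math. Phys. 355 (2017) 51--95.

\bibitem{Francoise} J.-P. Fran\c{c}oise, Successive derivatives of a first
return map, application to the study of quadratic vector fields, Ergodic Theory
Dynam. Systems 16 (1996) 87--96.

\bibitem{Gavrilov} L. Gavrilov, Petrov modules and zeros of Abelian integrals,
Bull. Sci. Math. 122 (1998) 571--584.

\bibitem{GI} L. Gavrilov, I.D. Iliev, Two-dimensional Fuchsian systems and the
Chebyshev property, J. Differential Equations 191 (2003) 105--120.

\bibitem{GGT} J. Gin\'e, L.F.S. Gouveia, J. Torregrosa, Lower bounds for the
local cyclicity for families of centers, J. Differential Equations 275 (2021)
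309--331.

\bibitem{HI} E. Horozov, I.D. Iliev, On the number of limit cycles in
perturbations of quadratic Hamiltonian systems, Proc. London Math. Soc. 69
(1994) 198--224.

\bibitem{Iliev} I.D. Iliev, On the limit cycles available from polynomial
perturbations of the Bogdanov--Takens Hamiltonian, Israel J. Math. 115 (2000)
269--284.

\bibitem{Klein} F. Klein, \"Uber die Nullstellen der hypergeometrischen Reihe,
Math. Ann. 37 (1890) 573--590.

\bibitem{Looijenga} E. Looijenga, The complement of the bifurcation variety of
a simple singularity, Invent. Math. 23 (1974) 105--116.

\bibitem{Mardesic} P. Marde\v{s}i\'c, An explicit bound for the multiplicity of
zeros of generic Abelian integrals, Nonlinearity 4 (1991) 845--852.

\bibitem{Nehari} Z. Nehari, Conformal Mapping, McGraw-Hill, New York, 1952.

\bibitem{Petrov} G.S. Petrov, Elliptic integrals and their nonoscillation,
Funct. Anal. Appl. 20 (1986) 37--40.

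\bibitem{Roussarie} R. Roussarie, Bifurcations of Planar Vector Fields and
Hilbert's Sixteenth Problem, Birkh\"auser, Basel, 1998.

\bibitem{TY} Y. Tian, P. Yu, Bifurcation of ten small-amplitude limit cycles by
perturbing a quadratic Hamiltonian system with cubic polynomials,
J. Differential Equations 260 (2016) 971--990; arXiv:1311.3381.

\bibitem{TY2018} Y. Tian, P. Yu, Bifurcation of small limit cycles in cubic
integrable systems using higher-order analysis, arXiv:1708.07864.

\bibitem{YT2014} P. Yu, Y. Tian, Twelve limit cycles around a singular point in
a planar cubic-degree polynomial system, Commun. Nonlinear Sci. Numer. Simul.
19 (2014) 2690--2705.

\bibitem{Zoladek} H. \.Zo{\l}\k{a}dek, Eleven small limit cycles in a cubic
vector field, Nonlinearity 8 (1995) 843--860.

\end{thebibliography}

\end{document}
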